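\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prop}{\mathsf P}
\newcommand{\poly}{\mathrm{poly}}

\title{Do easy links force large homogeneous boxes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that all links of a $k$-partite $k$-graph have bounded VC-dimension. Its $\eps$-homogeneous vertex partitions may need exponentially many parts, but Gishboliner, Shapira and Wigderson conjectured, for $k=3$, that it always contains one $\eps$-homogeneous box of measure $\poly(\eps)$. We prove a stronger statement in every uniformity: if the density is at least $\eps$, then some box of measure $\poly(\eps)$ has density at least $1-\eps$. This also proves their conjecture on weakly regular $3$-graphs, and it allows us to determine exactly which hereditary classes of $k$-partite $k$-graphs have the Erd\H os--Hajnal property.

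We then show that the exponential cost of regularizing such hypergraphs disappears if one partitions into boxes: $\exp(O(\log^{k-1}\frac1\eps))$ boxes suffice. For $k=3$ this is optimal up to a $\log\log\frac1\eps$ factor in the exponent. As an application we answer the remaining question of the same authors, showing that the dependence in R\"odl's theorem for these $3$-graphs is single-exponential.
\end{abstract}

\section{Introduction}

A recurring theme in Ramsey theory is that excluding one fixed pattern forces far larger homogeneous substructures than a random object has. For bipartite graphs this phenomenon is well understood. A random bipartite graph with parts of size $n$ has no complete or empty pair of sets of size more than $O(\log n)$, while Erd\H os, Hajnal and Pach \cite{EHP} proved that forbidding any induced bipartite pattern produces such a pair of size $n^{\Omega(1)}$. For $k$-uniform hypergraphs (henceforth $k$-graphs) one cannot expect every pattern to have this effect. For instance, if we take a random bipartite graph and add each vertex of a third part to each of its edges, then the resulting $3$-graph omits most patterns, and yet its homogeneous triples of sets have logarithmic size. Accordingly, results valid for all forbidden patterns, such as that of Conlon, Fox and Sudakov \cite{CFS}, give only powers of $\log n$. Which patterns give a power of $n$?

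This question is closely tied to regularity. A class of bipartite graphs omits a pattern exactly when it has bounded VC-dimension, and in that case its members have vertex partitions into $\poly(1/\eps)$ parts in which almost all pairs are almost complete or almost empty \cite{AFN,LS,FPS}. To discuss hypergraphs we need some terminology. We identify a $k$-partite $k$-graph $H$ on parts $X_1,\dots,X_k$ with a subset of $X=X_1\times\dots\times X_k$, and also with the indicator function of this subset. A \emph{box} is a set $Q=X_1'\times\dots\times X_k'$ with nonempty \emph{sides} $X_i'\subseteq X_i$. Its \emph{measure} is $|Q|/|X|$, its \emph{density} is $|H\cap Q|/|Q|$, and it is \emph{$\eps$-homogeneous} if its density lies in $[0,\eps]\cup[1-\eps,1]$.

\begin{definition}
Fixing one vertex in each of $k-2$ parts of $H$ leaves a bipartite graph between the other two parts, called a \emph{link}. A set of vertices on one side of a bipartite graph is \emph{shattered} if each of its subsets is cut out by the neighborhood of a vertex on the other side. The \emph{slicewise VC-dimension} of $H$ is the largest size of a shattered set, on either side of any link.
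\end{definition}

Chernikov and Towsner \cite{CT}, and for $k=3$ Terry and Wolf \cite{TW}, showed that bounded slicewise VC-dimension is essentially the condition under which homogeneous vertex partitions of bounded size exist. Following work of Terry \cite{T1}, Gishboliner, Shapira and Wigderson \cite{GSW} proved that $2^{\poly(1/\eps)}$ parts suffice. This is tight for all $k\ge3$ \cite{T2,ST}; polynomial bounds are available only under a more restrictive notion of VC-dimension \cite{CS,FPS}. Thus the boxes that one gets from vertex partitions are exponentially small. The paper \cite{GSW} ends with three open problems about the true bounds in consequences of its partition theorem. The strongest of them, \cite[Conjecture 4.4]{GSW}, asserts that for $k=3$ there is always an $\eps$-homogeneous box of polynomial measure.

We resolve all three problems, in all uniformities. Our first result gives more than was conjectured, since it lets us choose whether the box is dense or sparse. We assume throughout that $\eps\in(0,\frac12]$.

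\begin{theorem}\label{thm:box}
For all $k\ge 2$ and $d$ there is $C$ such that the following holds. If a $k$-partite $k$-graph has slicewise VC-dimension at most $d$ and density at least $\eps$, then it has a box of measure at least $\eps^C$ and density at least $1-\eps$.
\end{theorem}

Recall that $H$ is \emph{weakly $\delta$-regular} if every box with $|X_i'|\ge\delta|X_i|$ for all $i$ has density within $\delta$ of the density of $H$.

\begin{corollary}\label{cor:main}
For all $k\ge2$ and $d$ there is $C$ such that every $k$-partite $k$-graph $H$ of slicewise VC-dimension at most $d$ has the following properties.
\begin{enumerate}[(i)]
\item $H$ has an $\eps$-homogeneous box of measure at least $\eps^C$.
\item If $H$ is weakly $\eps^C$-regular, then its density lies in $[0,\eps]\cup[1-\eps,1]$.
\item If all parts have size $n$ and $H$ has no complete box with all sides of size $t$, then $H$ has at most $2t^{k+1}n^{k-1/C}$ edges.
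\end{enumerate}
\end{corollary}

For $k=3$, items (i) and (ii) are Conjectures 4.4 and 4.2 of \cite{GSW}. Item (iii) should be compared with Erd\H os's bound $O(n^{k-1/t^{k-1}})$ for general $k$-graphs \cite{Erdos}: here the exponent does not depend on $t$, and the leading factor is polynomial in $t$. Improvements of the K\H ov\'ari--S\'os--Tur\'an and Erd\H os bounds are known for graphs of bounded VC-dimension (see e.g.\ \cite{FPSSZ,HMST}) and for stable hypergraphs \cite{Pap}.

Theorem \ref{thm:box} leads to a complete answer to the question we began with. A class of $k$-partite $k$-graphs, with ordered parts, is \emph{hereditary} if it is closed under isomorphism and under restriction to boxes. Call $H$ \emph{$\{i,j\}$-flat} if $H(x_1,\dots,x_k)$ depends only on $x_i$ and $x_j$. The example in the first paragraph is flat, and our second result says that it is the only obstruction.

\begin{theorem}\label{thm:EH}
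Let $k\ge2$. Every hereditary class $\mathcal H$ of $k$-partite $k$-graphs satisfies exactly one of the following.
\begin{enumerate}[(i)]
\item For some $i\ne j$, the class $\mathcal H$ contains all $\{i,j\}$-flat $k$-graphs. In this case, for every $n\ge2$, it has a member with parts of size $n$ in which every complete or empty box has a side of size $O(\log n)$.
\item There is $c>0$ such that, for all large $n$, every $H\in\mathcal H$ with parts of size $n$ has a complete or empty box with all sides of size at least $n^c$. Moreover, there is a complete one if the density of $H$ is at least $n^{-c}$, and an empty one if it is at most $1-n^{-c}$.
\end{enumerate}
\end{theorem}

For example, forbidding a tripartite $3$-graph $T$ as a tripartitely induced subgraph, under every ordering of its parts, forces homogeneous triples of polynomial size if and only if $T$ has a part in which all vertices have the same link.

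Having found one large homogeneous box, we ask whether all of $X$ can be tiled with such boxes. A partition of $X$ into boxes is \emph{$\eps$-homogeneous} if the boxes that are not $\eps$-homogeneous have total measure at most $\eps$. Unlike in a vertex partition, the sides of different boxes may overlap arbitrarily. Such partitions, also called cylinder partitions, go back to Duke, Lefmann and R\"odl \cite{DLR}, and were used for hypergraphs in \cite{GSW2}. We show that this freedom reduces the exponential bound to a quasi-polynomial one.

\begin{theorem}\label{thm:partition}
For all $k\ge2$ and $d$ there is $C$ such that every $k$-partite $k$-graph of slicewise VC-dimension at most $d$ has an $\eps$-homogeneous partition into at most $\exp(C\log^{k-1}\frac1\eps)$ boxes.
\end{theorem}

In view of Theorem \ref{thm:box}, one might expect a polynomial bound here as well. This is false, and for $3$-graphs Theorem \ref{thm:partition} is nearly tight.

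\begin{theorem}\label{thm:lower}
For every sufficiently small $\eps$ there is a tripartite $3$-graph of slicewise VC-dimension $1$ whose $\eps$-homogeneous partitions all have $\exp\big(\Omega(\log^2\frac1\eps/\log\log\frac1\eps)\big)$ boxes.
\end{theorem}

Finally, we turn to the analogue of R\"odl's theorem \cite{Rodl} for $k$-graphs that are not partite. The slicewise VC-dimension of a $k$-graph $H$ on $V$ is defined to be that of $\widehat H=\{(v_1,\dots,v_k)\in V^k:\{v_1,\dots,v_k\}\in E(H)\}$; this differs by at most one from the definition in \cite{GSW}. Let $\delta_{k,d}(\eps)$ be the largest $\delta$ such that every $k$-graph on $n\ge k$ vertices with slicewise VC-dimension at most $d$ has a set of at least $\max(k,\delta n)$ vertices of edge density at most $\eps$ or at least $1-\eps$. A triple-exponential bound on $1/\delta_{3,d}$ was given in \cite{GSW}, and Problem 4.6 of that paper asks for the true dependence. Write $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

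\begin{theorem}\label{thm:rodl}
For fixed $k\ge3$ and $d$ we have $1/\delta_{k,d}(\eps)\le\exp_{k-2}(\eps^{-O(1)})$. If $d\ge d_0(k)$ and $\eps$ is sufficiently small, then also $1/\delta_{k,d}(\eps)\ge\exp_{k-2}(\eps^{-\Omega(1)})$. In particular, the dependence for $3$-graphs is single-exponential.
\end{theorem}

\subsection{Proof overview}

Write $X=Y\times B\times Z$, where $B,Z$ are the last two parts. To prove Theorem \ref{thm:box}, we pass to the complement and suppose that non-edges are plentiful, while every large box has density at least $\eps$. We aim to find $y\in Y$ whose link violates the Sauer--Shelah lemma. We choose vertices $z_1,z_2,\dots\in Z$ one at a time, and maintain a large box $Y'\subseteq Y$ and large sets $B_\sigma\subseteq B$ such that almost all pairs in $Y'\times B_\sigma$ have adjacency pattern $\sigma$ to the chosen vertices. Since edges appear in every large box, we can extend every pattern by a $1$. The difficulty is to extend patterns by a $0$, because $Y'\times B_\sigma\times Z$ could be complete. To prevent this, we begin by passing to a box in which nearly every pair $(y,b)$ is non-adjacent to a constant fraction of $Z$. Then a constant fraction of the patterns can be extended in both ways, so the number of patterns grows exponentially, and a bounded number of rounds gives a contradiction.

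This preparatory step is itself an instance of the theorem, in uniformity $k-1$, but for the real-valued function $(y,b)\mapsto\E_zH(y,b,z)$. We therefore run the whole induction for averages of hypergraphs of bounded slicewise VC-dimension. (Such averages were studied qualitatively in \cite{CT}.) We borrow two tools: a packing bound, which follows from the sample compression argument of Moran and Yehudayoff \cite{MY} and its real-valued version \cite{HKS}, and the ``chain twins'' argument of \cite{GSW}.

For Theorem \ref{thm:partition}, we partition the link of each $z\in Z$ separately, obtaining a list of cells. The pattern-growing argument shows that there is always a large subset of a single part on which a constant fraction of the cells become irrelevant. We peel off such subsets and recurse, so that the depth of the recursion is only logarithmic in the number of cells. This scheme is modeled on protocols of Yannakakis \cite{Yan} and Nisan and Wigderson \cite{NW}, and on the approximate version of Harsha, Jain and Radhakrishnan \cite{HJR}. The lower bound also draws on communication complexity. We start from the unambiguous DNFs behind the solution of the Alon--Saks--Seymour problem \cite{BBGJK,Pab}, and lift them to $3$-graphs, using the blockwise-density method of \cite{GLMWZ} together with a partial Latin square that keeps all three families of links simple.

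\paragraph{Paper organization:} Theorem \ref{thm:box} is proved in Section \ref{sec:box}, and Corollary \ref{cor:main} and Theorem \ref{thm:EH} are deduced in Section \ref{sec:EH}. Sections \ref{sec:partition}, \ref{sec:lower} and \ref{sec:rodl} contain the proofs of Theorems \ref{thm:partition}, \ref{thm:lower} and \ref{thm:rodl}, and Section \ref{sec:conclusion} lists open problems. Two known lemmas are proved in the appendices.

All sets are finite, logarithms are natural, and a product of zero sets is a single point. We write $\mu$ for the uniform probability measure on the ambient set, and $\mu(S\mid Q)=|S\cap Q|/|Q|$. Constants named $C,C_0,C_1,\dots$ are at least $1$.

\section{Proof of Theorem \ref{thm:box}}\label{sec:box}

\begin{definition}
A function $f:X_1\times\dots\times X_k\to[0,1]$ is a \emph{$d$-mixture} if it is a convex combination of $k$-partite $k$-graphs on these parts, each of slicewise VC-dimension at most $d$. For $k\le1$, every $[0,1]$-valued function is a $d$-mixture.
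\end{definition}

The class of $d$-mixtures is closed under convex combinations, restriction to a box, permuting the variables, fixing a variable, averaging over a variable, and replacing $f$ by $1-f$. Theorem \ref{thm:box} is the case $f=1-H$, $\alpha=0$, $\gamma=\frac12$ of the following statement.

\begin{theorem}\label{thm:mixture}
For all $k,d$ and $\gamma\in(0,1)$ there is $C$ such that the following holds. If $f$ is a $d$-mixture in $k$ variables, $\alpha\in\mathbb R$, and $\mu(f\le\alpha)\ge\eps$, then there is a box $Q$ with $\mu(Q)\ge\eps^C$ and $\mu(f>\alpha+\gamma\mid Q)\le\eps$.
\end{theorem}

Let $\Prop(k)$ denote this statement for a given $k$ and all $d,\gamma$. The statements $\Prop(0)$ and $\Prop(1)$ are trivial, as we can take $Q=\{f\le\alpha\}$. In the rest of this section $\gamma\in(0,1)$ and $\eta,\zeta\in(0,\frac12]$. We will often use the following form of Markov's inequality: for a $[0,1]$-valued function $g$,
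\begin{equation}\label{eq:markov}
\E g\le\alpha\quad\Longrightarrow\quad\mu(g\le\alpha+\gamma)\ge\gamma.
\end{equation}
Also, if $S\subseteq U\times V$ has measure at least $\eps$, then for at least an $\frac\eps2$-fraction of $u\in U$, the fiber of $S$ over $u$ has measure at least $\frac\eps2$.

We start with a packing lemma for two variables. It is essentially known \cite{MY,HKS}, and we prove it in Appendix \ref{app:packing}. The \emph{rows} of a function $g$ on $U\times V$ are the functions $g(u,\cdot)$.

\begin{lemma}\label{lem:packing}
For all $d,\gamma$ there is $C_0$ such that every $d$-mixture $g$ on $U\times V$ satisfies the following.
\begin{enumerate}[(i)]
\item Any collection of rows, every two of which differ by at least $\gamma$ at some point of $V$, has size at most $(2|V|)^{C_0}$.
\item For every $\eta$, the set $U$ can be partitioned into at most $\eta^{-C_0}$ classes so that any two rows in the same class differ by more than $\gamma$ on at most an $\eta$-fraction of $V$.
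\end{enumerate}
\end{lemma}

In the next two lemmas $Y=Y_1\times\dots\times Y_\ell$, and $f_j$ is a $d$-mixture on $Y\times B_j$ for each $j\in[M]$. The constants $C$ depend only on $\ell,d,\gamma,M$. Say that $y,y'\in Y$ are \emph{$(\gamma,\eta)$-close} if for each $j$, we have $|f_j(y,b)-f_j(y',b)|\le\gamma$ for all but an $\eta$-fraction of $b\in B_j$. The first lemma is a real-valued version of the key step of \cite{GSW}.

\begin{lemma}\label{lem:close}
All but an $\eta$-fraction of the points of $Y$ are $(\gamma,\eta)$-close to at least $\eta^C|Y|$ points of $Y$.
\end{lemma}

\begin{proof}
We may assume $\ell\ge1$. Fix $i\in[\ell]$ and consider a line of $Y$ in direction $i$, that is, a set obtained by fixing all other coordinates. Applying Lemma \ref{lem:packing}(ii) to each $f_j$ and taking the common refinement, we partition this line into at most $s=\eta^{-O(1)}$ classes, each consisting of pairwise $(\gamma/\ell,\eta/\ell)$-close points. Doing this on all lines gives a partition $\mathcal P_i$ of $Y$. Call a class of $\mathcal P_i$ \emph{small} if it has fewer than $\eta|Y_i|/(2\ell s)$ points. The small classes of $\mathcal P_i$ have total measure at most $\eta/(2\ell)$.

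Choose $y^0\in Y$ uniformly, and for $i=1,\dots,\ell$ choose $y^i$ uniformly from the $\mathcal P_i$-class of $y^{i-1}$. Then $y^0$ and $y^\ell$ are $(\gamma,\eta)$-close. Each $y^i$ is uniform on $Y$, so the walk uses a small class with probability at most $\eta/2$. Hence, from all but an $\eta$-fraction of the starting points, it avoids small classes with probability at least $\frac12$. Fix such a starting point. Any particular walk that avoids small classes has probability at most $(2\ell s/\eta)^\ell/|Y|$. Different walks have different endpoints, since coordinate $i$ changes only at step $i$. So there are at least $\frac12(\eta/(2\ell s))^\ell|Y|$ possible endpoints.
\end{proof}

The next lemma puts the induction hypothesis in the form in which we use it.

\begin{lemma}\label{lem:boost}
Let $\alpha_1,\dots,\alpha_M\in\mathbb R$. Suppose that at least a $\zeta$-fraction of $y\in Y$ satisfy $\mu(f_j(y,\cdot)\le\alpha_j)\ge\zeta$ for all $j\in[M]$.
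\begin{enumerate}[(a)]
\item Assume $\Prop(\ell)$. Then there are a box $Y'\subseteq Y$ of measure at least $\zeta^C$ and sets $B_j'\subseteq B_j$ of measure at least $\zeta$, such that all but a $\zeta$-fraction of $y\in Y'$ satisfy $\E_{b\in B_j'}f_j(y,b)\le\alpha_j+\gamma$ for all $j$.
\item Assume $\Prop(\ell)$ and $\Prop(\ell+1)$. Then there are a box $Y'\subseteq Y$ and sets $B_j'\subseteq B_j$, all of measure at least $\zeta^C$, such that $\mu(f_j>\alpha_j+\gamma\mid Y'\times B_j')\le\zeta$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eta=\gamma\zeta/4$. As $\eta<\zeta$, Lemma \ref{lem:close} gives a point $y_0$ which satisfies the hypothesis and is $(\gamma/4,\eta)$-close to at least $\eta^{C_1}|Y|$ points, for a constant $C_1$. Put $B_j'=\{b:f_j(y_0,b)\le\alpha_j\}$ and $g_j(y)=\E_{b\in B_j'}f_j(y,b)$. Every $y$ close to $y_0$ satisfies
\[
g_j(y)\le\alpha_j+\gamma/4+\eta/\zeta=\alpha_j+\gamma/2\qquad\text{for all }j.
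\]
We now encode these $M$ inequalities by a single mixture. Each $g_j$ is the expectation of a random hypergraph $G_j\subseteq Y$ of slicewise VC-dimension at most $d$. Take independent copies $G_{j,1},\dots,G_{j,u}$ of each $G_j$, and let
\[
G=\Big\{y:\frac1u\sum_{t=1}^uG_{j,t}(y)>\alpha_j+\frac{3\gamma}4\text{ for some }j\Big\},\qquad F(y)=\mathbb P[y\in G].
\]
If $u=u(M,\gamma)$ is large, Chebyshev's inequality shows that $F(y)\le\frac14$ when $g_j(y)\le\alpha_j+\gamma/2$ for all $j$, and that $F(y)\ge\frac34$ when $g_j(y)>\alpha_j+\gamma$ for some $j$. By the Sauer--Shelah lemma, the neighborhoods in a link of $G$ cut out at most $(s+1)^{dMu}$ subsets of any $s$-set. Hence $F$ is a $d'$-mixture for some $d'=d'(d,M,\gamma)$. Since $\mu(F\le\frac14)\ge\eta^{C_1}$, the statement $\Prop(\ell)$ gives a box $Y'$ of measure $\zeta^{O(1)}$ with $\mu(F>\frac12\mid Y')\le\eta^{C_1}\le\zeta$, as required.

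(b) Let $C_2$ be the constant of $\Prop(\ell+1)$ for $d$ and $\gamma/4$. Set $\zeta_M=\gamma\zeta/4$ and $\zeta_{j-1}=\zeta_j^{C_2+1}$. Part (a), applied with $\gamma/4$ and $\zeta_0$, gives a box $Y^{(0)}$ and sets $B_j^*$. We construct boxes $Y^{(0)}\supseteq\dots\supseteq Y^{(M)}$ and sets $B_j'\subseteq B_j^*$ such that, for each $j$,
\begin{itemize}
\item all but a $\zeta_j$-fraction of $y\in Y^{(j)}$ satisfy $\E_{b\in B_i^*}f_i(y,b)\le\alpha_i+\gamma/4$ for all $i\in[M]$, and
\item $\mu(f_i>\alpha_i+\gamma\mid Y^{(j)}\times B_i')\le\zeta_j$ for all $1\le i\le j$.
\end{itemize}
Both hold for $j=0$. Given $Y^{(j-1)}$, the mean of $f_j$ on $Y^{(j-1)}\times B_j^*$ is at most $\alpha_j+\gamma/2$. By \eqref{eq:markov}, $f_j\le\alpha_j+3\gamma/4$ on at least a $\frac\gamma4$-fraction of this box, and $\frac\gamma4\ge\zeta_j$. So $\Prop(\ell+1)$ gives a sub-box $Y^{(j)}\times B_j'$ of relative measure at least $\zeta_j^{C_2}$, in which $f_j>\alpha_j+\gamma$ on at most a $\zeta_j$-fraction of the points. Each earlier exceptional fraction is now at most $\zeta_{j-1}\zeta_j^{-C_2}=\zeta_j$. Finally take $Y'=Y^{(M)}$.
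\end{proof}

We come to the central lemma, which will also drive the proof of Theorem \ref{thm:partition}. It says that one cannot keep splitting many subsets of $B$ simultaneously.

\begin{lemma}\label{lem:split}
Let $k\ge2$, and assume $\Prop(k-2)$ and $\Prop(k-1)$. For all $d,\gamma$ there are $M_0$ and $C$ such that the following holds for all $\alpha\in\mathbb R$ and all $\zeta$. Let $f$ be a $d$-mixture on $Y\times B\times Z$, where $Y$ is a product of $k-2$ sets. For $B'\subseteq B$, call a pair $(y,z)$
\[
\text{\emph{low on $B'$} if }\ \mu\big(f(y,\cdot,z)\le\alpha\mid B'\big)\ge\zeta,\qquad
\text{\emph{high on $B'$} if }\ \mu\big(f(y,\cdot,z)\ge\alpha+3\gamma\mid B'\big)\ge\zeta.
\]
Then there are a box $Y'\subseteq Y$ and sets $B_1,\dots,B_M\subseteq B$ with $1\le M\le M_0$, all of measure at least $\zeta^C$, such that less than a $\zeta$-fraction of the pairs in $Y'\times Z$ are high on all of $B_1,\dots,B_M$ and low on at least $\gamma M$ of them.
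\end{lemma}

\begin{proof}
Choose $D$ with $(1+\gamma)^D>(2D)^{C_0}$, where $C_0$ is from Lemma \ref{lem:packing}, and let $M_0=2^D$. Let $C_1$ be a constant for Lemma \ref{lem:boost}(b) with $\ell=k-2$ and at most $2M_0$ functions. Set $\zeta_D=\zeta/(D2^{M_0})$ and $\zeta_{t-1}=\zeta_t^{2C_1+1}$. Choose $C$, independently of $\zeta$, so that $(\zeta_1\cdots\zeta_D)^{C_1}\ge\zeta^C$, and suppose that the conclusion fails.

For $t=0,\dots,D$ we construct points $z_1,\dots,z_t\in Z$, a box $Y^{(t)}\subseteq Y$, a set $\Sigma_t\subseteq\{0,1\}^t$ with $|\Sigma_t|\ge(1+\gamma)^t$, and sets $B_\sigma\subseteq B$ for $\sigma\in\Sigma_t$. The box $Y^{(t)}$ and the sets $B_\sigma$ will have measure at least $(\zeta_1\cdots\zeta_t)^{C_1}$. Moreover, for each $\sigma\in\Sigma_t$ and $i\in[t]$, all but a $\zeta_t$-fraction of $(y,b)\in Y^{(t)}\times B_\sigma$ will satisfy
\begin{equation}\label{eq:pattern}
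f(y,b,z_i)\le\alpha+\gamma\ \text{ if }\sigma_i=0,\qquad f(y,b,z_i)\ge\alpha+2\gamma\ \text{ if }\sigma_i=1.
\end{equation}
For $t=0$ take $Y^{(0)}=Y$, and assign the set $B$ to the empty string.

Suppose that stage $t-1$ is complete. By assumption, at least a $\zeta$-fraction of $Y^{(t-1)}\times Z$ is high on all sets $B_\sigma$ with $\sigma\in\Sigma_{t-1}$, and low on at least a $\gamma$-fraction of them. By averaging, there are $z_t\in Z$ and $\Sigma'\subseteq\Sigma_{t-1}$, with $|\Sigma'|\ge\gamma|\Sigma_{t-1}|$, such that for at least a $\zeta2^{-M_0}$-fraction of $y\in Y^{(t-1)}$, the pair $(y,z_t)$ is high on $B_\sigma$ for all $\sigma\in\Sigma_{t-1}$ and low on $B_\sigma$ for all $\sigma\in\Sigma'$. Apply Lemma \ref{lem:boost}(b), with parameter $\zeta_t$, to the following functions on the boxes $Y^{(t-1)}\times B_\sigma$: the function $1-f(\cdot,\cdot,z_t)$ with threshold $1-\alpha-3\gamma$ for each $\sigma\in\Sigma_{t-1}$, and the function $f(\cdot,\cdot,z_t)$ with threshold $\alpha$ for each $\sigma\in\Sigma'$. We obtain a box $Y^{(t)}$, sets $B_{\sigma1}\subseteq B_\sigma$ for $\sigma\in\Sigma_{t-1}$, and sets $B_{\sigma0}\subseteq B_\sigma$ for $\sigma\in\Sigma'$. Let $\Sigma_t$ consist of these new indices. Then \eqref{eq:pattern} holds as required for $i=t$, and for $i<t$ the exceptional fraction is at most $\zeta_{t-1}\zeta_t^{-2C_1}=\zeta_t$. This completes stage $t$.

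Now choose $y\in Y^{(D)}$ and $b_\sigma\in B_\sigma$, for $\sigma\in\Sigma_D$, uniformly and independently. Since $D2^D\zeta_D<1$, with positive probability every pair $(y,b_\sigma)$ satisfies \eqref{eq:pattern} for all $i$. Then the restriction of $f(y,\cdot,\cdot)$ to $B\times\{z_1,\dots,z_D\}$ has more than $(2D)^{C_0}$ rows, every two of which differ by at least $\gamma$ somewhere. This contradicts Lemma \ref{lem:packing}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixture}]
Let $k\ge2$, and assume $\Prop(k-2)$ and $\Prop(k-1)$. Write the domain as $Y\times B\times Z$, and put $\alpha_i=\alpha+i\gamma$. As $\gamma$ is arbitrary, it is enough to prove the statement with $\alpha_{10}$ in place of $\alpha+\gamma$. So suppose that
\begin{equation}\label{eq:everywhere}
\mu(f>\alpha_{10}\mid Q)>\eps\qquad\text{for every box $Q$ with }\mu(Q)\ge\eps^C.
\end{equation}
We will reach a contradiction while applying \eqref{eq:everywhere} only to boxes of measure $\eps^{O(1)}$, with implicit constants that depend only on $k,d,\gamma$. This proves the theorem for large $C$.

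Let $M_0,C_1$ be the constants from Lemma \ref{lem:split}. Put $\gamma'=\gamma/(2M_0)$, and let $C_2$ be a constant for Lemma \ref{lem:boost}(a) with $\ell=k-1$, parameter $\gamma'$, and at most $2M_0$ functions. Define
\[
\xi_0=\gamma2^{-M_0}\eps/4,\qquad\xi_{t+1}=\gamma'\eps\,\xi_t^{C_2}/4,\qquad\zeta=\xi_{M_0}=\eps^{O(1)},\qquad \zeta'=\gamma\zeta^{2C_1}.
\]
At least an $\frac\eps2$-fraction of the pairs $(y,b)$ satisfy $\mu(f(y,b,\cdot)\le\alpha)\ge\frac\eps2$. So Lemma \ref{lem:boost}(a), applied with one function and parameter $\zeta'$, gives a box $Y_0\times B_0\times Z_0$ of measure $\eps^{O(1)}$ such that $\E_{z\in Z_0}f(y,b,z)\le\alpha_1$ for all but a $\zeta'$-fraction of $(y,b)\in Y_0\times B_0$.

Apply Lemma \ref{lem:split} to $f$ on this box, with parameter $\zeta$ and with $\alpha_6$ in place of $\alpha$, obtaining $Y'$ and $B_1,\dots,B_M$. Each $Y'\times B_j$ has relative measure at least $\zeta^{2C_1}$ in $Y_0\times B_0$, and therefore
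\begin{equation}\label{eq:mean}
\text{the mean of $f$ on $Y'\times B_j\times Z_0$ is at most $\alpha_2$, for each }j\in[M].
\end{equation}

\begin{claim}
There is $J\subseteq[M]$ with $|J|\ge\gamma M$ such that, for each $0\le t\le M$, at least a $\xi_t$-fraction of the pairs $(y,z)\in Y'\times Z_0$ satisfy
\begin{align*}
\mu\big(f(y,\cdot,z)\le\alpha_5+2t\gamma'\mid B_j\big)&\ge\xi_t&&\text{for all }j\in J,\\
\mu\big(f(y,\cdot,z)\ge\alpha_{10}-2t\gamma'\mid B_j\big)&\ge\xi_t&&\text{for all }1\le j\le t.
\end{align*}
\end{claim}

\begin{proof}
Let $h_j(y,z)=\E_{b\in B_j}f(y,b,z)$. By \eqref{eq:mean} and \eqref{eq:markov}, at least a $\gamma$-fraction of the pairs satisfy $\frac1M\sum_jh_j(y,z)\le\alpha_3$. For such a pair, two more applications of \eqref{eq:markov} show that $h_j(y,z)\le\alpha_4$ for at least $\gamma M$ indices $j$, and that $\mu(f(y,\cdot,z)\le\alpha_5\mid B_j)\ge\gamma$ for these $j$. Taking $J$ to be the most popular set of indices proves the case $t=0$.

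Assume the claim for some $t<M$. Its conditions involve at most $2M_0$ mixtures, each a restriction of $f$ or $1-f$ to some $(Y'\times Z_0)\times B_j$. Apply Lemma \ref{lem:boost}(a) to them with parameters $\gamma'$ and $\xi_t$, and then apply \eqref{eq:markov} with $\gamma'$ on each of the resulting subsets of the $B_j$. We obtain a box $P\subseteq Y'\times Z_0$ of relative measure at least $\xi_t^{C_2}$, in which all but a $\xi_t$-fraction of the pairs satisfy the same conditions, with thresholds relaxed by $2\gamma'$ and with $\gamma'\xi_t\ge\xi_{t+1}$ on the right-hand side.

The box formed by $P$ and $B_{t+1}$ has measure $\eps^{O(1)}$. By \eqref{eq:everywhere}, at least an $\frac\eps2$-fraction of $(y,z)\in P$ satisfy $\mu(f(y,\cdot,z)>\alpha_{10}\mid B_{t+1})\ge\frac\eps2$. Since $\xi_t\le\frac\eps4$, at least an $\frac\eps4$-fraction of $P$ satisfies all the conditions for $t+1$. This is at least a $\xi_{t+1}$-fraction of $Y'\times Z_0$.
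\end{proof}

Take $t=M$. We have $\xi_M\ge\zeta$, $\alpha_5+2M\gamma'\le\alpha_6$ and $\alpha_{10}-2M\gamma'\ge\alpha_6+3\gamma$. So at least a $\zeta$-fraction of $Y'\times Z_0$ is high on all the $B_j$ and low on at least $\gamma M$ of them. This contradicts the choice of $Y',B_1,\dots,B_M$.
\end{proof}

\section{Proofs of Corollary \ref{cor:main} and Theorem \ref{thm:EH}}\label{sec:EH}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $C_1$ be the constant of Theorem \ref{thm:box}, and take $C=2C_1$. For (i), apply the theorem to $H$ or to its complement.

For (ii), suppose that the density of $H$ lies in $(\eps,1-\eps)$. There is a box of measure at least $(\eps/2)^{C_1}\ge\eps^C$ and density at least $1-\eps/2$. Each of its sides contains at least an $\eps^C$-fraction of the corresponding part, so $H$ is not weakly $\eps^C$-regular.

For (iii), let $p>0$ be the density of $H$ and let $\eps=p/(2t^k)$. There is a box of density at least $1-\eps$ whose sides have size at least $\eps^Cn$. If $\eps^Cn\ge t$, choose a random $t$-subset of each side. The expected number of non-edges is at most $t^k\eps<1$, so some choice gives a complete box, contrary to assumption. Hence $\eps<(t/n)^{1/C}$, which gives $p\le2t^{k+1}n^{-1/C}$.
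\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EH}]
If $\mathcal H$ contains all $\{i,j\}$-flat $k$-graphs, then it contains the one defined by a random bipartite graph between $X_i$ and $X_j$. This gives (i) and rules out (ii).

Otherwise, for each pair $\{i,j\}$, some $\{i,j\}$-flat $k$-graph is missing from $\mathcal H$. By duplicating vertices, we may assume that all parts of all these $k$-graphs have the same size $s$. Let $F_{ij}$ be the bipartite graph defining the $k$-graph associated with $\{i,j\}$. The class of complements of members of $\mathcal H$ satisfies the same assumption. So it is enough to find a complete box in any $H\in\mathcal H$ with parts of size $n$ and density at least $n^{-c}$.

A \emph{bad configuration} consists of a pair $\{i,j\}$, of $s$ vertices in each of $X_i$ and $X_j$, and of one vertex in each other part, such that the link of the latter vertices induces $F_{ij}$ on the former. It has $v=2s+k-2$ vertices. Fix the $2s$ vertices and their identification with $V(F_{ij})$. For $k\ge3$, the tuples completing them to a bad configuration form a $(k-2)$-partite $(k-2)$-graph with no complete box with sides of size $s$. By the bound of Erd\H os \cite{Erdos} quoted in the introduction, its density is $O(n^{-a})$, where $a=s^{-k}$. Thus $H$ has $O(n^{v-a})$ bad configurations. (For $k=2$ it has none.)

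Choose a random subset of size $m=\lfloor n^{a/(2v)}\rfloor$ from each part. The resulting box contains a bad configuration with probability $O(m^vn^{-a})=O(n^{-a/2})$, and it has density at least $n^{-c}/2$ with probability at least $n^{-c}/2$. If $c<a/2$ and $n$ is large, some outcome has this density and no bad configuration. This outcome has slicewise VC-dimension less than $2s$. Indeed, a bipartite graph with a shattered set of size $2s$ contains every pattern with $s$ vertices on each side: use half of the shattered set for the pattern, and the other half to keep the opposite vertices distinct.

Finally, let $t=\lceil n^c\rceil$, and let $C$ be given by Corollary \ref{cor:main} for $d=2s$. If $c$ is small and $n$ is large, then $n^{-c}/2>2t^{k+1}m^{-1/C}$. So Corollary \ref{cor:main}(iii) yields a complete box with sides of size $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:partition}}\label{sec:partition}

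For the induction we need a slightly stronger statement, in which the last part is only ever cut in two.

\begin{proposition}\label{prop:partition}
For all $k\ge2$ and $d$ there is $C$ such that the following holds. If $H\subseteq X_1\times\dots\times X_k$ has slicewise VC-dimension at most $d$, then there are a partition $\mathcal R$ of $X_1\times\dots\times X_{k-1}$ into at most $\exp(C\log^{k-1}\frac1\eps)$ boxes, and sets $N_R\subseteq X_k$, such that
\[
\mu\Big(H\mathbin\triangle\bigcup_{R\in\mathcal R}R\times N_R\Big)\le\eps.
\]
\end{proposition}

Theorem \ref{thm:partition} follows by applying this with $\eps^2$. By Markov's inequality, the nonempty sets among $R\times N_R$ and $R\times(X_k\setminus N_R)$ then form an $\eps$-homogeneous partition.

For $k=2$, the proposition is Lemma \ref{lem:packing}(ii) with $\gamma=\frac12$. So let $k\ge3$, and write $X=Y\times B\times Z$. Suppose that for each $z\in Z$ we are given a partition $\mathcal R_z$ of $Y$ into boxes. A \emph{cell} is a pair $s=(z,R)$ with $R\in\mathcal R_z$. Suppose also that each cell comes with a set $N_s\subseteq B$, and let $H'$ be the union of the sets $R\times N_s\times\{z\}$. For a box $Q=Y'\times B'\subseteq Y\times B$ and a cell $s=(z,R)$, define
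\[
a_Q(s)=\frac{\mu(R\mid Y')}{|Z|},\qquad w_Q(s)=a_Q(s)\cdot\min\{\mu(N_s\mid B'),1-\mu(N_s\mid B')\}.
\]
We write $w_Q(S)=\sum_{s\in S}w_Q(s)$, and $w_Q$ for the sum over all cells. Note that $\sum_sa_Q(s)=1$. The number $w_Q$ is the fraction of $Q\times Z$ on which $H'$ has to be changed to make it independent of the variable $b\in B'$. Moreover, $|Z|\mu(Q)w_Q(s)$ is the smaller of $\mu(Q\cap(R\times N_s))$ and $\mu(Q\cap(R\times(B\setminus N_s)))$. Therefore, if $Q_1,Q_2,\dots$ are disjoint sub-boxes of $Q$, then
\begin{equation}\label{eq:super}
\sum_i\mu(Q_i)w_{Q_i}(s)\le\mu(Q)w_Q(s).
\end{equation}
A \emph{slab} of $Q$ is a sub-box which differs from $Q$ in at most one side. Removing a slab from a box leaves a box or the empty set.

\begin{lemma}\label{lem:slab}
There are $\kappa\in(0,1)$ and $K\geq 1$, depending only on $k$ and $d$, such that the following holds for all $\theta\in(0,\frac12]$. Let $Q\subseteq Y\times B$ be a box with $\mu(H\triangle H'\mid Q\times Z)\le\theta^K$, and let $S$ be a set of cells. Then there are a slab $Q'$ of $Q$ and a set $S'\subseteq S$ with
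\[
\mu(Q'\mid Q)\ge\theta^K,\qquad|S'|\ge\kappa|S|,\qquad w_{Q'}(S')\le\theta.
\]
\end{lemma}

\begin{proof}
Let $M_0,C$ be given by Lemma \ref{lem:split} for $\gamma=\frac13$. Put $\kappa=1/(4(k+M_0))$ and $\zeta=\theta^{k-1}/8$. Choose $K$, independently of $\theta$, so that $2M_0\theta^{K-1}\le\zeta^{2C+1}$. We may assume that $n=|S|$ is positive. If at least $n/2$ cells of $S$ satisfy $a_Q(s)\le\theta/n$, take these cells as $S'$ and take $Q'=Q$. So assume that at least $n/2$ cells of $S$ satisfy $a_Q(s)>\theta/n$.

Apply Lemma \ref{lem:split} to $H$ on $Q\times Z$, with $\alpha=0$, obtaining $Y'$ and $B_1,\dots,B_M$. These define at most $k+M_0$ slabs $Q'$ of $Q$, each of relative measure at least $\zeta^C\ge\theta^K$. The slabs are of two kinds.
\begin{itemize}
\item One of the first $k-2$ sides of $Q$ is replaced by the corresponding side of $Y'$. Call a cell $s$ \emph{thin} for this slab if $a_{Q'}(s)<\theta a_Q(s)$.
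\item The last side of $Q$ is replaced by some $B_j$. Call $s$ \emph{thin} for this slab if $\mu(N_s\mid B_j)\notin[\theta,1-\theta]$.
\end{itemize}
In both cases a thin cell has $w_{Q'}(s)\le\theta a_Q(s)$, so the thin cells have total weight at most $\theta$. Hence we are done if one of the slabs has at least $\kappa n$ thin cells in $S$.

Suppose that none does. Then at least $n/4$ cells $s=(z,R)$ satisfy $a_Q(s)>\theta/n$ and are thin for no slab. Since $R$ is a box, its relative measure is a product over its sides, so each of these cells satisfies $\mu(R\mid Y')/|Z|\ge\theta^{k-2}a_Q(s)\ge\theta^{k-1}/n$. The sets $(R\cap Y')\times\{z\}$ are disjoint. It follows that for at least a $2\zeta$-fraction of $(y,z)\in Y'\times Z$, the set $H'(y,\cdot,z)$ has density in $[\theta,1-\theta]$ in every $B_j$.

On the other hand, $\mu(H\triangle H'\mid Y'\times B_j\times Z)\le\theta^K\zeta^{-2C}$ for each $j$. So the fraction of pairs $(y,z)$ for which $H$ and $H'$ differ on more than a $\frac\theta2$-fraction of some $B_j$ is at most $2M_0\theta^{K-1}\zeta^{-2C}\le\zeta$. As $\theta/2\ge\zeta$, at least a $\zeta$-fraction of $Y'\times Z$ is both high and low on every $B_j$. This contradicts the choice of $Y',B_1,\dots,B_M$.
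\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:partition}]
We use induction on $k$, and may assume that $k\ge3$ and that $\eps$ is small in terms of $k,d$. Let $\theta=\eps^2$ and $\eta=\theta^{K+1}$. Apply the induction hypothesis, with error $\eta$, to $H(\cdot,\cdot,z)$ for each $z\in Z$. This gives partitions $\mathcal R_z$ into at most $r=\exp(O(\log^{k-2}\frac1\eps))$ boxes, and sets $N_s$ with $\mu(H\triangle H')\le\eta$. Put $L=\lceil\kappa^{-1}\log(r/\theta)\rceil$.

We build a tree of depth $L$. Each node is a pair $(Q,S)$, where $Q\subseteq Y\times B$ is a box and $S$ is a set of cells. The root consists of $Y\times B$ and the set of all cells. To find the children of a node $(Q,S)$ of depth less than $L$, start with $P=Q$, and repeat the following as long as $\mu(P\mid Q)>\theta$ and $\mu(H\triangle H'\mid P\times Z)\le\theta^K$. Apply Lemma \ref{lem:slab} to $P$ and $S$ to get $Q'$ and $S'$, make $(Q',S\setminus S')$ a child, and replace $P$ by $P\setminus Q'$. When the process stops, the remaining box $P$, if nonempty, is \emph{discarded}.

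The boxes of depth $L$ and the discarded boxes form a partition $\mathcal Q$ of $Y\times B$. Every step removes at least a $\theta^K$-fraction of $P$, so each node is cut into at most $\theta^{-K}\log\frac1\theta+2\le\theta^{-K-2}$ pieces. Thus
\[
|\mathcal Q|\le\theta^{-(K+2)L}=\exp\big(O(\log^{k-1}\tfrac1\eps)\big).
\]

We claim that $\sum_{Q\in\mathcal Q}\mu(Q)w_Q\le(2L+2)\theta$. The boxes discarded for being small have total measure at most $\theta$ at each depth. Those discarded for containing too much of $H\triangle H'$ are disjoint, so they have total measure at most $\eta/\theta^K=\theta$. As $w_Q\le1$, the discarded boxes contribute at most $(L+1)\theta$. Now consider the nodes $(Q,S)$ of depth $L$. Each has $|S|\le(1-\kappa)^Lr|Z|\le\theta|Z|$, and hence $w_Q(S)\le\theta$. Each cell outside $S$ belongs to the set $S'$ that was removed on creating some box $Q'$ on the path from the root to $Q$. By \eqref{eq:super}, such a set $S'$ contributes at most $\mu(Q')w_{Q'}(S')\le\theta\mu(Q')$ in total to the depth-$L$ boxes inside $Q'$. These bounds sum to at most $\theta$ at each depth, which proves the claim.

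Consequently, for each $Q=Y'\times B'\in\mathcal Q$ there is a function $h_Q:Y'\times Z\to\{0,1\}$ such that, writing $e_Q$ for the fraction of $(y,b,z)\in Q\times Z$ with $H(y,b,z)\ne h_Q(y,z)$, we have $\sum_Q\mu(Q)e_Q\le(2L+3)\theta$. Choose $b_Q\in B'$ so that $H(\cdot,b_Q,\cdot)$ differs from $h_Q$ on at most an $e_Q$-fraction of $Y'\times Z$. Apply the induction hypothesis, with error $\eta$, to $H(\cdot,b_Q,\cdot)$ on $Y'\times Z$. It partitions $Y'$ into at most $r$ boxes $R$, each with a set $N_R\subseteq Z$. The boxes $R\times B'$, over all $Q$, partition $Y\times B$ into at most $r|\mathcal Q|$ boxes. The union of the sets $R\times B'\times N_R$ differs from $H$ on a set of measure at most
\[
\sum_Q\mu(Q)(2e_Q+\eta)\le(4L+7)\eps^2\le\eps.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

A \emph{term} on $n$ variables is a set $T\subseteq[n]$ with a partition $T=T^+\cup T^-$. It is \emph{satisfied} by $x\in\{0,1\}^n$ if $x$ equals $1$ on $T^+$ and $0$ on $T^-$. A family of terms is \emph{unambiguous} if no $x$ satisfies two of them. The following lemma is due to Pabbaraju \cite{Pab}, who removed logarithmic factors from a result of Balodis, Ben-David, G\"o\"os, Jain and Kothari \cite{BBGJK}. A proof of the form that we need is in Appendix \ref{app:dnf}.

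\begin{lemma}\label{lem:dnf}
For every even $m\ge2$ there is an unambiguous family of at most $m2^m$ terms on $m^2$ variables, each with $|T|\le10m$ and $T^+\ne\emptyset$, such that every set of at most $m^2/2$ variables is disjoint from some $T^+$.
\end{lemma}

\subsection{The construction}

Let $m$ be large and even, fix a family as in Lemma \ref{lem:dnf}, and put $n=m^2$ and $\tau=n/2$. Take a prime $p\in[30n,60n]$, and let
\[
\Sigma=\mathbb F_p^{100},\qquad K=|\Sigma|^{10m},\qquad u=K^{30}.
\]
A \emph{line} in a product of three sets is obtained by fixing two of the coordinates.

\begin{lemma}\label{lem:latin}
One can label some of the points of $[u]^3$ by elements of $[K^3]$ so that no line contains two labeled points, and every box with all sides of size at least $u^{0.9}$ contains every label.
\end{lemma}

\begin{proof}
Repeat the following $u^{1.7}$ times: choose a uniformly random point and a uniformly random label, and assign the label unless the point lies on a line containing a labeled point. Fix a label and a box with sides of size $u^{0.9}$. At any time, at most $3u^{0.9}\cdot u^{1.7}\le u^{2.7}/2$ points of the box are blocked. Since $K^3=u^{0.1}$, each step places the label in the box with conditional probability at least $u^{-0.4}/2$. So this never happens with probability at most $\exp(-u^{1.3}/2)$. A union bound over the at most $2^{3u}K^3$ choices finishes the proof.
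\end{proof}

Each of the three parts of $H$ is a copy of $V=\Sigma^n\times[u]^n$. A vertex $a\in V$ has coordinates $a_i\in\Sigma$ and $a_{i'}\in[u]$ for $i\in[n]$, and we write $a_L$ for its restriction to a set $L$ of coordinates. For $a,b\in V$, define $x(a,b)\in\{0,1\}^n$ by setting $x(a,b)_i=1$ if and only if $\langle a_i,b_i\rangle=1$. For each term $T$, fix an element $i(T)\in T^+$, and identify $(\Sigma^T)^3$ with a subset of $[K^3]$. We declare $(a,b,c)$ to be an edge if there is a term $T$ such that
\begin{enumerate}[(E1)]
\item $x(a,b)$, $x(a,c)$ and $x(b,c)$ all satisfy $T$, and
\item for $i=i(T)$, the point $(a_{i'},b_{i'},c_{i'})$ has label $(a_T,b_T,c_T)$.
\end{enumerate}
The edges arising from a given term and a given labeled point, if there are any, form a box, which we call a \emph{brick}. Thus $H$ is a union of at most $N=m2^mu^2$ bricks.

No line of $V^3$ meets two bricks. Indeed, any two vertices of an edge determine $T$ by (E1), and they then determine the labeled point by Lemma \ref{lem:latin}. It follows that every link of $H$ is a vertex-disjoint union of complete bipartite graphs and isolated vertices. So no link has a shattered set of size two.

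\subsection{The analysis}

Let $W$ be the set of triples with $x(a,b)=x(a,c)=x(b,c)=0$. Then $W\cap H=\emptyset$ and $\mu(W)\ge1-3n/p\ge0.9$. We will show that a box with no edges contains very little of $W$.

For a set $L$ of coordinates, let $q_L\ge n^{100|L|}$ be the number of possible values of $a_L$. An \emph{$I$-subcube} is a subset of $V^3$ obtained by fixing $a_I$, $b_I$ and $c_I$. A nonempty set $A\subseteq V$ is \emph{$I$-spread} if, for every nonempty set $L$ of coordinates disjoint from $I$, each value of $a_L$ is taken by at most a $q_L^{-0.95}$-fraction of $A$.

\begin{lemma}\label{lem:spread}
Let $|I|<\tau$, and let $S$ be an $I$-subcube that meets $W$. If $A\times B\times C\subseteq S$ and $A,B,C$ are $I$-spread, then $A\times B\times C$ contains an edge.
\end{lemma}

\begin{proof}
Choose a term $T$ such that $i,i'\notin I$ for all $i\in T^+$, and put $J=T\setminus I$. Call a value of $a_T$ \emph{popular} if at least a $\frac1{2K}$-fraction of $A$ takes it. At least half of the vertices of $A$ have a popular value. Let $a$ be uniform among these vertices, and choose $b\in B$ and $c\in C$ in the same way, independently. For nonempty $L\subseteq J$, each of $a_L,b_L,c_L$ takes any given value with probability at most $2p^{-95|L|}\le p^{-90|L|}$.

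Let $t_i=1$ for $i\in T^+$ and $t_i=0$ for $i\in J\setminus T^+$. With $\omega=e^{2\pi\mathrm i/p}$, the probability that $\langle a_i,b_i\rangle=\langle a_i,c_i\rangle=\langle b_i,c_i\rangle=t_i$ for all $i\in J$ is
\[
p^{-3|J|}\sum_{\lambda,\lambda',\lambda''\in\mathbb F_p^J}\E\,\omega^{\sum_i\lambda_i(\langle a_i,b_i\rangle-t_i)+\lambda_i'(\langle a_i,c_i\rangle-t_i)+\lambda_i''(\langle b_i,c_i\rangle-t_i)}.
\]
The zero triple contributes $1$ to the sum. For any other triple, let $L$ be the largest of the three supports, say that of $\lambda$, and let $s=|L|$. Conditionally on $c$, the expectation has the form $v^{\mathsf T}Mv'$. Here $M_{\alpha\beta}=\omega^{\sum_{i\in L}\lambda_i\langle\alpha_i,\beta_i\rangle}$ for $\alpha,\beta\in\Sigma^L$, and $|v_\alpha|\le\mathbb P[a_L=\alpha]$ and $|v'_\beta|\le\mathbb P[b_L=\beta]$. The rows of $M$ are orthogonal and have length $p^{50s}$, while $\|v\|_2,\|v'\|_2\le p^{-45s}$. So the expectation has absolute value at most $p^{-40s}$. At most $(|J|p)^{3s}\le p^{6s}$ triples have a given value of $s$, and $\sum_{s\ge1}p^{-34s}<1$. Hence the probability is positive.

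The coordinates in $T\cap I$ lie in $T^-$, and on these none of the three inner products equals $1$, because $S$ meets $W$. We have therefore found popular values of $a_T,b_T,c_T$ which guarantee (E1). Let $i=i(T)$. Since $A$ is $I$-spread, the vertices of $A$ with the chosen popular value take at least $u^{0.95}/(2K)\ge u^{0.9}$ different values in coordinate $i'$. The same holds for $B$ and $C$. By Lemma \ref{lem:latin} we can also satisfy (E2).
\end{proof}

\begin{lemma}\label{lem:emptybox}
If a box $Q\subseteq V^3$ contains no edge, then $\mu(Q\cap W)\le n^{-\tau}$.
\end{lemma}

\begin{proof}
We show, by downward induction on $|I|$, that $\mu(Q\cap W\mid S)\le n^{|I|-\tau}$ for every $I$-subcube $S$. This is trivial if $|I|\ge\tau$ or $Q\cap W\cap S=\emptyset$. Otherwise, by Lemma \ref{lem:spread}, one side of the box $Q\cap S$, say the first side $A$, has no $I$-spread subset. So we can exhaust $A$ by repeatedly removing a class $\{a:a_L=\alpha\}$, with $L$ nonempty and disjoint from $I$, that contains more than a $q_L^{-0.95}$-fraction of the remaining vertices.

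A given $L$ is used at most $1+q_L^{0.95}\log|V|\le n^2q_L^{0.95}$ times, since $\log|V|=O(n^{3/2}\log n)$. Each set $\{(a,b,c)\in S:a_L=\alpha\}$ has relative measure $1/q_L$ in $S$, and is a disjoint union of $(I\cup L)$-subcubes. By the induction hypothesis,
\[
\mu(Q\cap W\mid S)\le\sum_Ln^2q_L^{-0.05}\,n^{|I|+|L|-\tau}\le n^{|I|-\tau}\cdot n^2\sum_{s\ge1}(2n)^sn^{-4s}\le n^{|I|-\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $m$ be the largest even integer for which $\eps\le(10N)^{-3}$. As $\log N=\Theta(m\log m)$, we have $m=\Theta(\log\frac1\eps/\log\log\frac1\eps)$. Consider an $\eps$-homogeneous partition of $H$ into boxes. Since $\mu(H)\le0.1$, the boxes of density at most $\eps$ have total measure at least $0.7$.

Let $Q$ be such a box. Each brick has relative measure at most $(10N)^{-3}$ in $Q$, so it occupies at most a $\frac1{10N}$-fraction of one of the sides of $Q$. Delete these vertices from that side, for every brick. What remains is a box with no edges and of measure at least $0.9\mu(Q)$. These smaller boxes are disjoint and have total measure at least $0.63$, so they cover a subset of $W$ of measure more than $\frac12$. By Lemma \ref{lem:emptybox}, there are at least $n^\tau/2=\exp(\Omega(m^2\log m))$ of them, as claimed.
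\end{proof}

\section{Proof of Theorem \ref{thm:rodl}}\label{sec:rodl}

A set of vertices is \emph{homogeneous} if it is a clique or an independent set. Nguyen, Scott and Seymour \cite{NSS} proved that for every $d$ there is $c>0$ such that every $n$-vertex graph of VC-dimension at most $d$ has a homogeneous set of size at least $n^c$. As in \cite{FPS}, the Erd\H os--Rado argument transfers such a bound to hypergraphs.

\begin{lemma}\label{lem:ramsey}
For all $k\ge2$ and $d$ there is $C$ such that, for $t\ge2$, every $k$-graph of slicewise VC-dimension at most $d$ with at least $\exp_{k-2}(t^C)$ vertices has a homogeneous set of size $t$.
\end{lemma}

\begin{proof}
The case $k=2$ is the theorem just quoted. For $k\ge3$, every $k$-graph on $2^{m^k}$ vertices contains distinct vertices $v_1,\dots,v_m$ such that, for $i_1<\dots<i_k$, whether $\{v_{i_1},\dots,v_{i_k}\}$ is an edge does not depend on $i_k$ \cite{ER}. Consider the $(k-1)$-graph on $v_1,\dots,v_{m-1}$ whose edges are the sets forming an edge with $v_m$. It has slicewise VC-dimension at most $d$, and its homogeneous sets are homogeneous in the original $k$-graph. The lemma follows by induction.
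\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rodl}]
We start with the upper bound. Let $H$ have vertex set $V$ of size $n$. Put $\eps'=\eps/(2\cdot4^k)$ and $t=\lceil k^2/\eps'\rceil$, and let $N=\exp_{k-2}(t^{O(1)})$ be the integer given by Lemma \ref{lem:ramsey}. If $n<N$, then any $k$ vertices will do. Otherwise, double counting gives at least $\binom nt/\binom Nt\ge(n/N)^t$ homogeneous $t$-sets. So, for some $\chi\in\{0,1\}$ and $\rho=N^{-t}/2$, at least a $\rho$-fraction of the tuples $v\in V^t$ satisfy $\widehat H(v_I)=\chi$ for all $I\in\binom{[t]}k$.

Apply Proposition \ref{prop:partition} to $\widehat H$ with error $\eta=\rho\eps'/(8t^k)$. We get $H'\subseteq V^k$ with $\mu(\widehat H\triangle H')\le\eta$, which is constant on each box of a partition of $V^k$ into $M=\exp(O(\log^{k-1}\frac1\eta))$ boxes. Recording which box contains $v_I$, for each $I$, partitions $V^t$ into at most $M^{t^k}$ boxes. Call $v\in V^t$ \emph{faulty} if $\widehat H(v_I)\ne H'(v_I)$ for some $I$. The faulty tuples have measure at most $\rho\eps'/8$. Hence the boxes on which $H'(v_I)=\chi$ for all $I$ have total measure at least $\rho/2$, and the boxes in which more than an $\frac{\eps'}2$-fraction is faulty have total measure at most $\rho/4$. We conclude that there is a box $U_1\times\dots\times U_t$ of measure at least $\delta=\rho/(4M^{t^k})$, in which all but an $\frac{\eps'}2$-fraction of the tuples satisfy $\widehat H(v_I)=\chi$ for all $I$. Note that $\log\frac1\delta\le(t\log N)^{O(1)}$, so $1/\delta\le\exp_{k-2}(\eps^{-O(1)})$.

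Let $\pi$ be the average of the uniform distributions on $U_1,\dots,U_t$, and let $s=\delta n$, so that $\pi(v)\le1/s$ for every vertex $v$. With probability at least $1-\binom k2/t-\eps'/2\ge1-\eps'$, the value of $\widehat H$ on $k$ independent samples from $\pi$ is $\chi$. If $s<10k$, then any $k$ vertices form a suitable set of size at least $\delta n/10$. Otherwise, form $U$ by including each vertex $v$ independently with probability $s\pi(v)$. The expected number of $k$-subsets of $U$ on which $H$ differs from $\chi$ is at most $\eps's^k/k!$. Also, $\mathbb P[|U|<s/2]\le4/s<\frac12$ by Chebyshev's inequality. So some outcome has $|U|\ge s/2$ and has at most $2\eps's^k/k!=\eps(s/4)^k/k!\le\eps\binom{|U|}k$ such subsets. This proves the upper bound.

For the lower bound, Conlon, Fox, Pach, Sudakov and Suk \cite{CFPSS} constructed, for every $k$ and all large $t$, a semi-algebraic $k$-graph on $N\ge\exp_{k-2}(\Omega(t))$ points with no homogeneous set of size $t$, whose dimension and complexity depend only on $k$. (Their vertices are ordered, but the order can be stored in one more coordinate.) Its links are semi-algebraic graphs of bounded complexity, so its slicewise VC-dimension is at most some $d_0(k)$. Take $t=\lfloor\eps^{-1/k}\rfloor$, and blow up each vertex to a class of size $n/N$, which does not change the slicewise VC-dimension. Suppose that $U$ has density at most $\eps$ or at least $1-\eps$, and that $|U|\ge2t^2n/N$. A random $t$-subset of $U$ has two vertices in the same class with probability at most $\frac14$, and fails to be homogeneous with probability at most $\binom tk\eps\le\frac16$. This gives a homogeneous $t$-set in the original $k$-graph, a contradiction. Hence $\delta_{k,d}(\eps)\le2t^2/N$ for $d\ge d_0(k)$.
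\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Duplicating vertices does not affect the slicewise VC-dimension, so Theorems \ref{thm:box} and \ref{thm:partition} hold for arbitrary product measures as well. Two quantitative questions remain open.

The exponent that our proof gives in Theorem \ref{thm:box} is very large, as each step of the induction replaces $d$ and $1/\gamma$ by much larger constants. For graphs, Haussler's packing lemma gives an exponent linear in $d$.

\begin{problem}
For fixed $k$, can the constant $C$ in Theorem \ref{thm:box} be taken to be polynomial in $d$?
\end{problem}

Adding parts of size one extends Theorem \ref{thm:lower} to every $k\ge3$. Thus the number of boxes needed is quasi-polynomial, and not polynomial, in all of these uniformities. However, we have determined the exponent of $\log\frac1\eps$ only for $k=3$. For larger $k$ it lies between $2$ and $k-1$.

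\begin{problem}
Does every $k$-partite $k$-graph of bounded slicewise VC-dimension have an $\eps$-homogeneous partition into $\exp(O(\log^2\frac1\eps))$ boxes?
\end{problem}

\begin{thebibliography}{99}
\small
\bibitem{AFN} N. Alon, E. Fischer and I. Newman, Efficient testing of bipartite graphs for forbidden induced subgraphs, \emph{SIAM J. Comput.} 37 (2007).
\bibitem{BBGJK} K. Balodis, S. Ben-David, M. G\"o\"os, S. Jain and R. Kothari, Unambiguous DNFs and Alon--Saks--Seymour, \emph{Proc. FOCS} (2021).
\bibitem{CS} A. Chernikov and S. Starchenko, Definable regularity lemmas for NIP hypergraphs, \emph{Q. J. Math.} 72 (2021).
\bibitem{CT} A. Chernikov and H. Towsner, Hypergraph regularity and higher arity VC-dimension, arXiv:2010.00726.
\bibitem{CFPSS} D. Conlon, J. Fox, J. Pach, B. Sudakov and A. Suk, Ramsey-type results for semi-algebraic relations, \emph{Trans. Amer. Math. Soc.} 366 (2014).
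\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Erd\H os--Hajnal-type theorems in hypergraphs, \emph{J. Combin. Theory Ser. B} 102 (2012).
\bibitem{DLR} R. Duke, H. Lefmann and V. R\"odl, A fast approximation algorithm for computing the frequencies of subgraphs in a given graph, \emph{SIAM J. Comput.} 24 (1995).
\bibitem{Erdos} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964).
\bibitem{EHP} P. Erd\H os, A. Hajnal and J. Pach, A Ramsey-type theorem for bipartite graphs, \emph{Geombinatorics} 10 (2000).
\bibitem{ER} P. Erd\H os and R. Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952).
\bibitem{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, A semi-algebraic version of Zarankiewicz's problem, \emph{J. Eur. Math. Soc.} 19 (2017).
\bibitem{FPS} J. Fox, J. Pach and A. Suk, Erd\H os--Hajnal conjecture for graphs with bounded VC-dimension, \emph{Discrete Comput. Geom.} 61 (2019).
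\bibitem{GSW} L. Gishboliner, A. Shapira and Y. Wigderson, Is it easy to regularize a hypergraph with easy links?, arXiv:2506.15582.
\bibitem{GSW2} L. Gishboliner, A. Shapira and Y. Wigderson, Regularity for hypergraphs with bounded VC$_2$ dimension, arXiv:2508.09969.
\bibitem{GLMWZ} M. G\"o\"os, S. Lovett, R. Meka, T. Watson and D. Zuckerman, Rectangles are nonnegative juntas, \emph{SIAM J. Comput.} 45 (2016).
\bibitem{HKS} S. Hanneke, A. Kontorovich and M. Sadigurschi, Sample compression for real-valued learners, \emph{Proc. ALT} (2019).
\bibitem{HJR} P. Harsha, R. Jain and J. Radhakrishnan, Partition bound is quadratically tight for product distributions, arXiv:1512.01968.
\bibitem{HMST} Z. Hunter, A. Milojevi\'c, B. Sudakov and I. Tomon, K\H ov\'ari--S\'os--Tur\'an theorem for hereditary families, \emph{J. Combin. Theory Ser. B} (2025).
\bibitem{LS} L. Lov\'asz and B. Szegedy, Regularity partitions and the topology of graphons, in \emph{An Irregular Mind}, Springer (2010).
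\bibitem{MY} S. Moran and A. Yehudayoff, Sample compression schemes for VC classes, \emph{J. ACM} 63 (2016).
\bibitem{NSS} T. Nguyen, A. Scott and P. Seymour, Induced subgraph density. VI. Bounded VC-dimension, \emph{Adv. Math.} (2025).
\bibitem{NW} N. Nisan and A. Wigderson, On rank vs.\ communication complexity, \emph{Combinatorica} 15 (1995).
\bibitem{Pab} C. Pabbaraju, Optimal unambiguous DNFs and Alon--Saks--Seymour, arXiv:2608.02533.
\bibitem{Pap} A. Papadopoulos, A note on the K\H ov\'ari--S\'os--Tur\'an theorem for stable hypergraphs, arXiv:2610.06684.
\bibitem{Rodl} V. R\"odl, On universality of graphs with uniformly distributed edges, \emph{Discrete Math.} 59 (1986).
\bibitem{ST} H. Sheats and C. Terry, On the growth of weak regular partitions in $k$-uniform hypergraphs, arXiv:2611.01203.
\bibitem{T1} C. Terry, Growth of regular partitions 1: Improved bounds for small slicewise VC-dimension, arXiv:2404.01274.
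\bibitem{T2} C. Terry, Growth of regular partitions 2: Weak regularity, arXiv:2404.01293.
\bibitem{TW} C. Terry and J. Wolf, Irregular triads in 3-uniform hypergraph regularity, arXiv:2111.01737.
\bibitem{VC} V. Vapnik and A. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, \emph{Theory Probab. Appl.} 16 (1971).
\bibitem{Yan} M. Yannakakis, Expressing combinatorial optimization problems by linear programs, \emph{J. Comput. System Sci.} 43 (1991).
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:packing}}\label{app:packing}

We use the uniform convergence theorem of Vapnik and Chervonenkis \cite{VC} in the following form. For all $d$ and $\rho\in(0,1)$ there is $m$ such that, if a set system $\mathcal F$ cuts out at most $(s+1)^{2d}$ subsets of every $s$-set, then for every probability measure $\nu$ we have $\E\max_{F\in\mathcal F}|\nu_m(F)-\nu(F)|\le\rho$. Here $\nu_m$ is the empirical measure of $m$ independent samples from $\nu$.

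\begin{proof}[Proof of Lemma \ref{lem:packing}]
(i) Fix $\rho$ with $\sqrt{5\rho}+\rho<\gamma/2$, let $m$ be as above, and write $g_u=g(u,\cdot)$. For each sequence $v_1,\dots,v_m\in V$ and each vector that occurs as $(\lfloor g_u(v_i)/\rho\rfloor)_{i\le m}$, select one $u$ realizing it. The set $R$ of selected elements has size at most $((1+1/\rho)|V|)^m$.

Write $g=\E G$ for a random bipartite graph $G$ of slicewise VC-dimension at most $d$, and let $G'$ be an independent copy of $G$. For each outcome, the Sauer--Shelah lemma shows that the theorem above applies to the sets $N_G(u)\cap N_{G'}(u')$. Their indicators have expectation $g_ug_{u'}$. By convexity, for every probability measure $\nu$ on $V$ there is a sample with $|\nu_m(g_ug_{u'})-\nu(g_ug_{u'})|\le\rho$ for all $u,u'\in U$. Given $u$, choose $u'\in R$ whose row is within $\rho$ of $g_u$ on this sample. Expanding the square gives $\nu((g_u-g_{u'})^2)\le\rho^2+4\rho\le5\rho$.

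Fix $u$. As $\nu$ was arbitrary, the minimax theorem gives a distribution $\pi$ on $R$ such that $\E_{u'\sim\pi}(g_u(v)-g_{u'}(v))^2\le5\rho$ for every $v\in V$. Thus $\|g_u-\E_\pi g_{u'}\|_\infty\le\sqrt{5\rho}$. Now apply uniform convergence to the sets $N_G(v)$ and the measure $\pi$, and use convexity again. This gives $u_1,\dots,u_m\in R$ with $\|\frac1m\sum_ig_{u_i}-\E_\pi g_{u'}\|_\infty\le\rho$. So every row is at distance less than $\gamma/2$ from one of at most $|R|^m=(2|V|)^{O(1)}$ fixed functions, and (i) follows.

(ii) Take a maximal collection of rows, every two of which differ by at least $\gamma/2$ on more than an $\frac\eta2$-fraction of $V$, and let $s$ be its size. Assigning each row to a member of the collection from which it does not differ in this way gives a partition of the required kind into $s$ classes. If $s\ge2$, sample $N=\lceil4\eta^{-1}\log s\rceil$ points of $V$. Two given members fail to differ by $\gamma/2$ on the sample with probability at most $e^{-\eta N/2}\le s^{-2}$, so some sample separates all pairs. By (i), applied with $\gamma/2$, we have $s\le(2N)^{O(1)}$. This implies $s\le\eta^{-O(1)}$.
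\end{proof}

\section{Proof of Lemma \ref{lem:dnf}}\label{app:dnf}

\begin{proof}[Proof of Lemma \ref{lem:dnf}]
Index the variables by $[m]\times[m]$. For each unordered pair $\{i,j\}\subseteq[m]$, choose an independent random ordering of $[m]$. For $S\subseteq[m]$ of size $m/2$, let $A_{ij}(S)$ be the shortest initial segment of this ordering that meets $S$. For each $i\in[m]$ and each such $S$, define a term by
\[
T_{i,S}^+=\{i\}\times S,\qquad T_{i,S}^-=\big(\{i\}\times([m]\setminus S)\big)\cup\bigcup_{j\ne i}\big(\{j\}\times A_{ij}(S)\big).
\]
Two distinct terms with the same $i$ cannot both be satisfied. Now consider $T_{i,S}$ and $T_{j,S'}$ with $i\ne j$, and assume by symmetry that $A_{ij}(S)\supseteq A_{ij}(S')$. Then $A_{ij}(S)$ meets $S'$, so $T_{i,S}^-$ meets $T_{j,S'}^+$. Hence the family is unambiguous. A set meeting every $T_{i,S}^+$ contains more than $m/2$ elements of each $\{i\}\times[m]$, and so it has more than $m^2/2$ elements.

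It remains to bound the sizes of the terms. For fixed $i$ and $S$, the variables $|A_{ij}(S)|$ with $j\ne i$ are independent, and $\mathbb P[|A_{ij}(S)|>t]\le2^{-t}$ for all integers $t\ge0$. Therefore $\E(3/2)^{|A_{ij}(S)|}\le3$, and their sum exceeds $9m$ with probability at most $3^m(2/3)^{9m}<10^{-m}$. By a union bound over the at most $m2^m$ terms, some choice of orderings gives $|T_{i,S}|\le10m$ for all $i$ and $S$.
\end{proof}

\end{document}
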